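\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\times}
\newcommand{\half}{[\tfrac12]}
\newcommand{\scal}{\operatorname{scal}}

\begin{document}
\title[Proper bordism and positive scalar curvature]
{Proper bordism and positive scalar curvature:\\
a short proof of the Jung--F\"uhring theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After inverting $2$, a spin bordism class with trivial image in connective real
$K$-homology, or an oriented bordism class with trivial image in integral homology,
has a representative of positive scalar curvature. This was announced by Jung and
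proved by F\"uhring. We give a short proof. Manifolds with singularities are replaced
by smooth manifolds with a proper map to an orthant. The topological part then
reduces to cutting along regular levels, and the metric is given by a single formula.
\end{abstract}

\maketitle

\section{Introduction}

In dimensions at least five, the existence of a metric of positive scalar curvature
(psc) is a question about bordism classes. Let $G=Spin$ or $SO$, let $\Omega_n^G(X)$
be the corresponding bordism group of a space $X$, and let ${}^+\Omega_n^G(X)$ be the
subgroup of classes represented by psc manifolds, the empty manifold included.
Surgeries of codimension at least three preserve psc \cite{GL,SY}, and this leads to
the following criterion.

\begin{thm}[\cite{GL,RS94}]\label{bordism}
Let $M$ be a closed connected manifold of dimension $n\geq5$, and let
$f\colon M\to B\pi$ classify its universal cover. Suppose that $M$ is spin and
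$G=Spin$, or that $M$ is oriented with non-spin universal cover and $G=SO$. Then $M$
is psc if and only if $[M,f]\in{}^+\Omega^G_n(B\pi)$.
\end{thm}

The Atiyah--Bott--Shapiro orientation and the fundamental class give maps
\[
A\colon\Omega_n^{Spin}(X)\to ko_n(X),\qquad U\colon\Omega_n^{SO}(X)\to H_n(X;\Z)
\]
to much smaller groups, and the criterion descends along them.

\begin{thm}[{\cite[Thm.~4.11]{RS01}}]\label{homology}
In the situation of Theorem \ref{bordism}, $M$ is psc if and only if
$A[M,f]\in A({}^+\Omega_n^{Spin}(B\pi))$, respectively
$U[M,f]\in U({}^+\Omega_n^{SO}(B\pi))$.
\end{thm}

What has to be shown is that $\ker A$ and $\ker U$ consist of psc classes. For the
localization at $2$, which we do not discuss, see \cite{St94,RS01}. The other half was
announced by Jung and proved by F\"uhring \cite[Cor.~3.2]{Fu}. We give a new proof of
it. For an abelian group $L$ we write $L\half=L\otimes\Z\half$.

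\begin{thm}\label{main}
For every space $X$ and every $n$,
\[
(\ker A)\half\subset{}^+\Omega_n^{Spin}(X)\half
\qquad\text{and}\qquad
(\ker U)\half\subset{}^+\Omega_n^{SO}(X)\half .
\]
\end{thm}

F\"uhring's proof, outlined also in \cite{St22}, uses closed manifolds covered by
compatible products $P_i\x B_i$, where the $P_i$ are psc generators of the bordism
ring. He shows that they define a homology theory, computes its coefficients,
identifies its spectrum with the homotopy fibre of $MSpin\to ko$ or $MSO\to H\Z$, and
constructs the metric by a nested induction with concordances. In the oriented case
Hanke \cite{Ha} developed a related approach to homological invariance. It rests on
Baas's description \cite{Baas} of homology by manifolds with corners, and on rescaling
metrics near the corners.

We keep the underlying idea, which is to kill the $P_i$ by means of local product
structures. We allow noncompact manifolds, however, and make the cover part of a proper
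map $t$ to $[0,\infty)^k$: the manifold splits off $P_i$ where $t_i>0$, and $t$ is
constant along all these factors. This simplifies the proof in three ways.
\begin{enumerate}
\item Every cut is made along a regular level of a function that is constant along the
factors. Thus Sard's theorem replaces both the calculus of corners in \cite{Baas,Ha}
and the iterated saturation and smoothing in the excision proof of \cite{Fu}.
\item No homology theory or spectrum has to be identified. One exact sequence and one
vanishing lemma suffice, and both come from the same cutting lemma.
\item The functions $t_i$ give a partition of unity that is constant along the factors.
With it the metric is written down at once, without induction or concordances.
\end{enumerate}
Apart from basic differential topology, we quote the surgery lemma, the generators of
the two bordism rings, the Conner--Floyd isomorphism and the curvature formula for
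warped products. The first three are inputs to \cite{Fu} as well. No result of
\cite{Baas,Fu,Ha} is used.

Several of the devices are borrowed. The exact sequence is the Bockstein sequence of
Baas--Sullivan theory \cite{Baas}, proved here for our model. The appeal to the
Conner--Floyd theorem in the spin case follows \cite{Fu}. Mayer--Vietoris arguments by
regular values are standard, see \cite{Kr}, as is the creation of collars by pulling
back along a function that is constant on an interval, see \cite{MW}. Shrinking
commuting factors at rates given by cut-off functions is the method of Cheeger and
Gromov \cite{CG} for collapsing $F$-structures; for a scaling of the $P_i$ in the
present context see \cite[Sec.~3]{Ha}.

\bigskip\noindent\textbf{Overview.}
In Section \ref{proper} we define split manifolds and prove that, up to a power of $2$,
the classes in question bound such manifolds. In Section \ref{psc} we show that a
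closed manifold which bounds in this sense is bordant to a psc manifold.

\section{A proper variation of Baas--Sullivan theory}\label{proper}

Let $P_1,\dots,P_k$ be closed simply connected $G$-manifolds of positive even
dimensions $n_1,\dots,n_k$. By simple connectivity, any $G$-structure on $P_i\x B$ is
the product of the given one on $P_i$ with one on $B$. So we only need to record
$G$-structures on total spaces. In this section $X$ is a smooth manifold without
boundary, and all maps are smooth.

\begin{dfn}\label{split}
A \emph{$k$-split manifold in $X$} is a $G$-manifold $M$, possibly noncompact, with a
map $f\colon M\to X$, a proper map $t=(t_1,\dots,t_k)\colon M\to[0,\infty)^k$, and
diffeomorphisms
\[
E_i:=\{t_i>0\}\cong P_i\x B_i\qquad(1\leq i\leq k)
\]
for some manifolds $B_i$. For $p\in P_i$ let $\sigma_i^p\colon E_i\to E_i$ be the map
that replaces the $P_i$-coordinate by $p$. We require:
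\begin{itemize}
\item $f\circ\sigma_i^p=f$ and $t\circ\sigma_i^p=t$ on $E_i$.
\item $\sigma_i^p\circ\sigma_j^q=\sigma_j^q\circ\sigma_i^p$ on $E_i\cap E_j$ for
$i\neq j$.
\item $\partial M$ has a collar on which $f$, $t$ and the $\sigma_i^p$ are pulled back
from $\partial M$.
\end{itemize}
If $\partial M=\emptyset$ we call $M$ a \emph{$k$-cycle}.
\end{dfn}

The $P_j$-coordinate of $y\in E_j$ is the unique $q$ with $\sigma_j^q(y)=y$. By
commutativity it is unchanged by $\sigma_i^p$ for $i\neq j$. So for
$I\subset\{1,\dots,k\}$ these coordinates define a submersion from
$E_I:=\bigcap_{i\in I}E_i$ to $P_I:=\prod_{i\in I}P_i$. Moving one fibre $B_I$ by the
maps $\sigma_i^p$ gives
\begin{equation}\label{product}
E_I\cong P_I\x B_I,
\end{equation}
where $\sigma_i^p$ acts, for $i\in I$, by replacing the $P_i$-coordinate. In
particular $B_k$ inherits $f$, $t$ and the first $k-1$ splittings. If $t_k$ is bounded
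on $M$, then $(t_1,\dots,t_{k-1})$ is still proper, so we may \emph{forget} $t_k$ and
the last splitting and obtain a $(k-1)$-split manifold. If $t_k$ is bounded and
everywhere positive, the result is $P_k\x B_k$, where $B_k$ is $(k-1)$-split.

Split manifolds can be glued along their collars. Hence the $n$-dimensional $k$-cycles
in $X$, modulo boundaries of $k$-split manifolds, form an abelian group $h_n^k(X)$, and
a cycle represents zero exactly if it bounds. As for ordinary bordism, $h^k_*(X)$ is an
$\Omega_*^G$-module under cartesian product, and cylinders show that it is a homotopy
invariant functor of $X$. For $k=0$ properness means compactness, so
$h^0_*=\Omega^G_*$. Putting $t_k=0$ defines $\Omega_*^G$-linear maps
$j\colon h_*^{k-1}(X)\to h_*^k(X)$.

We fix two auxiliary functions. Let $\beta\colon[0,1]\to[0,1]$ be $0$ near $0$ and $1$
near $1$. Let $\lambda\colon\R\to\R$ vanish on $[-1,1]$, have positive derivative
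elsewhere, and satisfy $\lambda(v)=v$ for $|v|\geq2$.

\begin{lem}\label{cut}
Let $M$ be $k$-split, let $\phi$ be a function on $X\x\R^k$, and let $c$ be a regular
value of $u=\phi(f,t)$ such that $Q=u^{-1}(c)$ misses $\partial M$. Then $Q$ is a
$k$-cycle, and there are $k$-split manifolds $M_-$ and $M_+$, on which
$\phi(f,t)\leq c$ and $\phi(f,t)\geq c$ respectively, with
\[
\partial M_-=(\partial M\cap\{u<c\})\sqcup Q,\qquad
\partial M_+=(\partial M\cap\{u>c\})\sqcup -Q.
\]
If $M$ is a cycle and $Q$ bounds a $k$-split manifold $N$, then
\begin{equation}\label{paste}
[M]=[M_-\cup_Q-N]+[N\cup_QM_+].
\end{equation}
\end{lem}

\begin{proof}
Since $u$ does not depend on the $P_i$-coordinate, $Q\cap E_i$ is the product of $P_i$
with a regular level in $B_i$. Thus $Q$ is a $k$-cycle. To obtain collars we insert a
cylinder along $Q$. Assume $c=0$ and put
\[
\widetilde M=\{(y,v)\in M\x\R\mid u(y)=\lambda(v)\}.
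\]
This is a regular level of $u-\lambda$, because $\lambda'(v)=0$ forces $u(y)=0$ and
hence $du_y\neq0$. Define $f$, $t$ and the $\sigma_i^p$ on $\widetilde M$ through the
coordinate $y$. The projection to $M$ is proper, so $\widetilde M$ is $k$-split. The
part $|v|>1$ is a copy of $M-Q$, and the rest is $Q\x[-1,1]$ with all data pulled back
from $Q$. We take $M_\pm=\{\pm v\geq0\}$.

Now let $M$ be a cycle. In the same way, the equation
$u(y)=(1-\beta(s))\lambda(v)+\beta(s)v$ defines a $k$-split bordism in
$M\x\R\x[0,1]$ between $\widetilde M$ and the graph of $u$, which is $M$. Next attach
$N\x[-\frac12,\frac12]$ to $\widetilde M\x[0,1]$ along
$Q\x[-\frac12,\frac12]\x\{1\}$. Near the attaching region the result is the product of
$Q$ with a planar region, and all data are pulled back from $Q$. Rounding the two
corners of that planar region gives a $k$-split bordism from $\widetilde M$ to the
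right-hand side of \eqref{paste}.
\end{proof}

\begin{prop}\label{bockstein}
For $k\geq1$ there is an exact sequence
\[
\cdots\to h^{k-1}_{n-n_k}(X)\xrightarrow{\,P_k\,}h^{k-1}_n(X)\xrightarrow{\,j\,}
h^k_n(X)\xrightarrow{\,\delta\,}h^{k-1}_{n-n_k-1}(X)\xrightarrow{\,P_k\,}
h^{k-1}_{n-1}(X)\to\cdots .
\]
\end{prop}

\begin{proof}
We begin with two observations on a $k$-cycle $M$.
\begin{itemize}
\item[(a)] If $t_k$ is bounded, then $[M]=j[M']$, where $M'$ is obtained by forgetting
$t_k$. A bordism is $M\x[0,1]$ with last function $\beta(s)t_k$.
\item[(b)] If $t_k>0$ everywhere, then $[M]=0$. A null-bordism is $M\x[0,\infty)$ with
last function $t_k+\lambda(s)$.
\end{itemize}
In both cases the remaining data are pulled back from $M$.

For a regular value $c>0$ of $t_k$ we have $t_k^{-1}(c)=P_k\x Q$ with a $(k-1)$-cycle
$Q$. Set $\delta[M]=[Q]$. Cutting at two regular values $0<c<c'$ by Lemma \ref{cut}
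leaves a middle piece $P_k\x V$, and $V$ is a $(k-1)$-split bordism between the two
choices of $Q$. If $M=\partial W$, choose $c$ regular for $t_k$ on $W$. Since $t_k$ is
constant along the collar lines, the level in $W$ is $P_k\x V$ with $V$ a
$(k-1)$-split null-bordism of $Q$. So $\delta$ is a well-defined homomorphism.

\emph{Exactness at $h_n^{k-1}$.} For a $(k-1)$-cycle $Q$, make $P_k\x Q$ a $k$-cycle
with $t_k=1$. It represents $j(P_k[Q])$ by (a), and zero by (b). Conversely, let
$M=\partial W$ with $W$ a $k$-split manifold and $t_k=0$ on $M$. Cut $W$ at a regular
value $c>0$ of $t_k$. Forgetting $t_k$ on $W_-$ gives a $(k-1)$-split manifold with
boundary $M\sqcup(P_k\x Q)$. Hence $[M]=-P_k[Q]$.

\emph{Exactness at $h_n^k$.} Clearly $\delta j=0$. If $t_k^{-1}(c)=P_k\x Q$ and
$Q=\partial V$, apply \eqref{paste} to $N=P_k\x V$ with $t_k=c$. The first summand lies
in the image of $j$ by (a), and the second vanishes by (b).

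\emph{Exactness at $h^{k-1}_{n-n_k-1}$.} Forgetting $t_k$ on $M_-$ shows that
$P_k\delta[M]=0$. Conversely, let $P_k\x Q$ bound a $(k-1)$-split manifold $V$. Put
$M=V\cup(P_k\x Q\x[0,\infty))$, with $t_k=0$ on $V$ and $t_k=\lambda(s)$ on the
cylinder. Then $M$ is a $k$-cycle and $\delta[M]=[Q]$.
\end{proof}

We now choose the $P_i$, using the following known facts.
\begin{itemize}
\item[(F1)] $\Omega_*^{SO}\half$ is a polynomial algebra over $\Z\half$ on closed
manifolds of dimensions $4,8,12,\dots$ \cite{Stong}. All of them can be taken to be psc
\cite{GL}.
\item[(F2)] $\Omega_*^{Spin}\half$ is a polynomial algebra over $\Z\half$ on a K3
surface $K$ and closed psc manifolds of dimensions $8,12,\dots$, which lie in the kernel
of $A$ \cite[Sec.~4]{KS}. Moreover $KO_*\half=\Z\half[\omega^{\pm1}]$, where $\omega$
is the image of $K$.
\item[(F3)] The Atiyah--Bott--Shapiro orientation induces an isomorphism
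\[
\Omega_*^{Spin}(X)\otimes_{\Omega_*^{Spin}}KO_*\cong KO_*(X),
\]
see \cite{HH}. We need it only with $2$ inverted, where it goes back to \cite{CF}.
\end{itemize}
The surface $K$ is simply connected. The psc generators can be made so by surgeries on
$0$- and $1$-spheres, which have codimension at least three and hence preserve psc. We
fix such simply connected \emph{generators} from now on.

\begin{lem}\label{vanish}
Let $P_1,\dots,P_k$ be the generators of dimension at most $D$, in any order. If $X$ is
homotopy equivalent to a finite complex of dimension at most $d$, then
\[
h^k_m(X)\half=0\qquad\text{for } d<m\leq D.
\]
\end{lem}

\begin{proof}
Multiplication by $P_i$ is injective on $\Omega_*^G\half/(P_1,\dots,P_{i-1})$. So
Proposition \ref{bockstein} gives inductively
\[
h_*^k(pt)\half\cong\Omega_*^G\half/(P_1,\dots,P_k),
\]
which vanishes in degrees $0<m\leq D$. This settles the case $d=0$.

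We proceed by induction on $d$. By homotopy invariance we may take for $X$ the interior
of a compact handlebody with handles of index at most $d$, attached in order of index.
Let $X_1\subset X$ be the complement of the cocores of the $d$-handles, and let $X_2$
be the union of the interiors of the $d$-handles. These open sets cover $X$. Each of
$X_1$, $X_2$ and $X_1\cap X_2\simeq\bigsqcup S^{d-1}$ is homotopy equivalent to a
finite complex of dimension at most $d-1$. Choose $\phi\colon X\to[0,1]$ equal to $0$
outside $X_2$ and to $1$ outside $X_1$.

Let $M$ be an $m$-dimensional $k$-cycle in $X$, and let $c\in(0,1)$ be a regular value
of $\phi\circ f$. Its level $Q$ is a cycle in $X_1\cap X_2$ of dimension $m-1>d-1$. By
induction, after replacing $M$ by $2^a$ copies of itself for some $a$, we have
$Q=\partial N$ in $X_1\cap X_2$. Now \eqref{paste} writes $[M]$ as the sum of a class
from $h_m^k(X_1)$ and a class from $h^k_m(X_2)$. By induction both vanish after
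inverting $2$.
\end{proof}

\begin{prop}\label{bounds}
Let $X$ be homotopy equivalent to a finite complex of dimension $d$, and let
$x\in\Omega_n^G(X)$. Suppose that
\begin{enumerate}
\item $G=SO$ and $d<n$, or
\item $G=Spin$, $d\leq n+1$ and $A(x)=0$.
\end{enumerate}
Then there are psc generators $P_1,\dots,P_k$ such that $x$ maps to zero in
$h_n^k(X)\half$.
\end{prop}

\begin{proof}
Case (1) is Lemma \ref{vanish} with $D=n$.

In case (2) let $L=\Omega_*^{Spin}(X)\half$, and let
$\mathfrak a\subset\Omega_*^{Spin}\half$ be the ideal generated by the psc generators.
By (F2) and (F3) we have $KO_*(X)\half\cong(L/\mathfrak aL)[K^{-1}]$. The image of $x$
in this group is zero, so $K^rx\in\mathfrak aL$ for some $r\geq0$.

Put $D=n+4r+4$. Let $P_1,\dots,P_k$ be the psc generators of dimension at most $D$, and
let $P_{k+1}=K$. For degree reasons $K^rx\in(P_1,\dots,P_k)L$. Hence $K^rx$ maps to
zero in $h^k_*(X)\half$, because $jP_i=0$ on $h_*^{i-1}(X)$. It remains to cancel
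$K^r$. Proposition \ref{bockstein} gives exact sequences
\[
h^{k+1}_{m+5}(X)\half\longrightarrow h^k_m(X)\half\xrightarrow{\ K\ }
h^k_{m+4}(X)\half .
\]
For $n\leq m\leq n+4r-4$ we have $d<m+5\leq D$, so the left-hand group vanishes by
Lemma \ref{vanish}. Thus $K^r$ is injective on $h_n^k(X)\half$, and $x$ maps to zero
there.
\end{proof}

\section{Positive scalar curvature}\label{psc}

In this section $P_1,\dots,P_k$ carry psc metrics $g_1,\dots,g_k$. The geometric step
is the following counterpart of \cite[Thm.~3.1]{Fu}.

\begin{thm}\label{metric}
A compact $k$-cycle on which $t$ has no zero is psc.
\end{thm}

We first draw the consequences.

\begin{cor}\label{kernel}
For a manifold $X$, the kernel of $\Omega_n^G(X)\to h_n^k(X)$ lies in
${}^+\Omega_n^G(X)$.
\end{cor}

\begin{proof}
Let the closed manifold $M$, with $t=0$, bound a $k$-split manifold $W$. Choose a
regular value $c>0$ of the proper function $u=t_1+\dots+t_k$ on $W$. Then $\{u\leq c\}$
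is a compact $G$-bordism in $X$ between $M$ and $u^{-1}(c)$. The latter is a compact
$k$-cycle on which $t$ has no zero, so it is psc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $X$ is a CW complex, with skeleta $X^{(i)}$. Let $x$ lie in $\ker U$
or $\ker A$, and represent it by a map into $X^{(n)}$.

In the oriented case the image of this representative in
$\Omega_n^{SO}(X^{(n)},X^{(n-1)})$, which is the group of cellular $n$-chains, is a
cellular boundary. It becomes zero after subtracting a combination of attaching maps of
$(n+1)$-cells, and these bound in $X$. So $x$ comes from $X^{(n-1)}$, and hence from a
finite complex of dimension less than $n$.

In the spin case $ko_n(X^{(n+1)})\to ko_n(X)$ is an isomorphism, since $ko$ is
connective. So $x$ comes from a class in the kernel of $A$ on a finite subcomplex of
$X^{(n+1)}$.

Maps of spaces preserve the subgroups ${}^+\Omega_n^G$. We may therefore replace $X$ by
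this finite complex, and then by a homotopy equivalent open subset of a Euclidean
space. By Proposition \ref{bounds} some multiple $2^ax$ maps to zero in $h_n^k(X)$, for
suitable psc generators. By Corollary \ref{kernel}, $2^ax\in{}^+\Omega_n^G(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
Let $M$ be the cycle. After multiplying $t$ by a constant we have $\max_it_i>4$
everywhere. Choose a smooth $\chi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to
$1$ on $[2,\infty)$, and put
\[
\rho_I=\prod_{i\in I}\chi(t_i)\prod_{i\notin I}\bigl(1-\chi(t_i)\bigr),\qquad
\psi_i=\chi(t_i-2).
\]
The functions $\rho_I$, $I\subset\{1,\dots,k\}$, form a partition of unity, and
$\rho_I$ is supported in the set $E_I\cong P_I\x B_I$ of \eqref{product}. Choose any
metrics $b_I$ on the $B_I$. For $s>0$ define a metric on $M$ by
\begin{equation}\label{formula}
\gamma_s=\sum_I\rho_I\Bigl(b_I+\sum_{i\in I}e^{-2s\psi_i}g_i\Bigr).
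\end{equation}
We claim that $\gamma_s$ is psc for large $s$. By compactness it suffices to prove this
near a given point $y\in M$.

Let $J=\{i\mid t_i(y)>2\}$, and consider the neighbourhood
\[
V=\{t_i>2\text{ for }i\in J,\quad t_i<3\text{ for }i\notin J\}
\]
of $y$. Since $t$ does not depend on the $P_J$-coordinates, $V=P_J\x B$ with $B$ open
in $B_J$, and all $\rho_I$ and $\psi_i$ are functions on $B$. On $V$ we have $\rho_I=0$
unless $I\supset J$, and $\psi_i=0$ unless $i\in J$. For $I\supset J$ the manifold
$P_{I-J}\x B_I$ is an open subset of $B_J$. Therefore
\[
\gamma_s|_V=b+\sum_{i\in J}e^{-2s\psi_i}g_i,\qquad\text{where}\quad
b=\sum_{I\supset J}\rho_I\Bigl(b_I+\sum_{i\in I-J}g_i\Bigr)
\]
is a metric on $B$ that does not depend on $s$. This is a multiply warped product over
$(B,b)$. Its scalar curvature is \cite[Prop.~2.6]{DU}
\begin{align*}
\scal(\gamma_s)=\scal(b)&+\sum_{i\in J}e^{2s\psi_i}\scal(g_i)
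+2s\sum_{i\in J}n_i\Delta\psi_i\\
&-s^2\Bigl(\sum_{i\in J}n_i|\nabla\psi_i|^2
+\Bigl|\sum_{i\in J}n_i\nabla\psi_i\Bigr|^2\Bigr),
\end{align*}
where $\Delta=\operatorname{div}\nabla$ and the norms refer to $b$. Every $\scal(g_i)$
is positive. Since $t_i(y)>4$ for some $i$, one of the $\psi_i$ with $i\in J$ equals
$1$ near $y$. So on a small compact neighbourhood of $y$ we get
\[
\scal(\gamma_s)\geq\kappa e^{2s}-C(1+s^2)
\]
with constants $\kappa,C>0$ independent of $s$. This is positive for large $s$.
\end{proof}

\end{document}
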